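\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Cin}{\mathbf C}
\newcommand{\Ctr}{\mathcal C}
\newcommand{\dee}{\partial}
\newcommand{\deebar}{\overline\partial}
\newcommand{\bS}{\mathbf S}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Lanzani-Stein counter-examples]{The Cauchy-Leray integral:\\
a short proof of the Lanzani-Stein counter-examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lanzani and Stein that the Cauchy-Leray integrals of two elementary convex domains in $\C^2$ are unbounded on $L^p$, $1\leq p\leq\infty$.

One computation, made on the domain itself, covers both examples, every exponent including $p=\infty$, and all the boundary measures that they considered.
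\end{abstract}
\maketitle

\section{Introduction}

Our aim in this note is to prove directly the negative results of Lanzani and Stein \cite{LS-2} for the Cauchy-Leray integral. Those results mark the limits of the following theorem from \cite{LS-1}:
\medskip

{\em The Cauchy-Leray transform of a bounded, strongly $\C$-linearly convex domain $D\subset\C^n$ of class $C^{1,1}$ acts boundedly on $L^p(bD,d\sigma)$ when $1<p<\infty$.}
\medskip

Write $z_1=x+iy$. The first example in \cite{LS-2} is the domain
\begin{equation}\label{E:first}
|z_2|^2+x^2+y^4<1 ,
\end{equation}
which meets all these hypotheses except strong $\C$-linear convexity. The second is
\begin{equation}\label{E:second}
|z_2|^2+|x|^m+y^2<1,\qquad 1<m<2 ,
\end{equation}
which meets all of them except $C^{1,1}$ regularity. In both cases $L^p$-boundedness fails for every $p$ with $1\leq p\leq\infty$.

Here is the plan of our proof. We exhibit a horn-shaped set $\bS$ and a box $\bS'$ in the boundary, separated from each other in the variable $s=\arg z_2$. Between them the kernel is roughly $-1/s^2$, and the cross-section of the horn at level $s$ has Leray-Levi measure comparable to $s$. So the Cauchy-Leray integral of $\chi_{\bS}$ is of size $\int ds/s$ throughout $\bS'$, and this can be made as large as we please. That much is also true for the ball. For the domains \eqref{E:first} and \eqref{E:second}, however, the box can have larger measure than the horn, which rules out every $p$ at once.

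The measure that defines $L^p$ enters only in this last comparison. Consequently the induced Lebesgue measure, the Leray-Levi measure, the Fefferman measure and the rest of the family $d\mu_a$ of \cite{LS-2} are treated together.

Let us compare this with earlier work. The proof in \cite{LS-2}, which is surveyed in \cite{LS-4} and is the only one known to us, first finds a counter-example on an unbounded model domain. It then reaches the given domain through a family of rescaled domains, with transported measures and operators, and a passage to the limit. The case $p=\infty$ needs a separate argument, which the arXiv version omits. From \cite{LS-2} we keep the idea of testing a thin set against a wide one on which the real part of the kernel has a fixed sign; our rectangles \eqref{E:rect} have, up to dilation, the dimensions of the boxes used there. Those boxes are separated in $x$. Separating in $\arg z_2$ instead turns the whole dependence on the first variable into an error term, so that crude upper bounds suffice and no model is needed. Sets separated in $\arg z_2$, with a lower bound of the same kind as our Proposition \ref{P:kernel}, were used by Rotkevich \cite{Ro} for a different problem, concerning variable-exponent spaces on complex ellipsoids. The integral $\int ds/s$ is the classical reason why the Hilbert transform is unbounded on $L^\infty$. Counter-examples for $p=2$, on certain Reinhardt domains, were given earlier by Barrett and Lanzani \cite{BaLa}.

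\section{The Cauchy-Leray integral; an estimate for its kernel}\label{S:kernel}

As in \cite{LS-4}, we place the two examples in one family:
\[
D=\{\rho<0\},\qquad \rho(z)=\phi(z_1)+|z_2|^2-1,\qquad \phi(x+iy)=|x|^m+|y|^q .
\]
We assume throughout that
\begin{equation}\label{E:mq}
1<m\leq 2\leq q\qquad\text{and}\qquad m<q .
\end{equation}
Thus \eqref{E:first} is the case $(m,q)=(2,4)$, and \eqref{E:second} is the case $q=2$.

The Cauchy-Leray integral of $D$ is
\begin{equation}\label{E:CL}
\Cin(f)(z)=\int_{bD}\frac{f(w)\,d\lambda(w)}{\Delta(w,z)^2},\qquad
\Delta(w,z)=\sum_{k=1}^2\frac{\dee\rho}{\dee w_k}(w)\,(w_k-z_k).
\end{equation}
Here $d\lambda=(2\pi i)^{-2}j^*(\dee\rho\wedge\deebar\dee\rho)$ is the Leray-Levi measure, and $j$ is the inclusion of $bD$ in $\C^2$. We write boundary points as
\[
w=\big(w_1,\sqrt{1-\phi(w_1)}\,e^{is}\big),\qquad
z=\big(z_1,\sqrt{1-\phi(z_1)}\,e^{it}\big),
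\]
with $w_1=u+iv$, $z_1=x+iy$ and $s,t\in(-\pi,\pi]$. In these coordinates $j^*\dee\rho=i\theta$, where $\theta=\frac12(\phi_u\,dv-\phi_v\,du)+(1-\phi)\,ds$. Hence, off the null set $\{u=0\}$,
\[
d\lambda=\frac{\theta\wedge d\theta}{4\pi^2}
=\frac{(1-\phi)(\phi_{uu}+\phi_{vv})+|\nabla\phi|^2}{8\pi^2}\,du\,dv\,ds ,
\]
while the induced Lebesgue measure is $d\sigma=(1-\phi+\frac14|\nabla\phi|^2)^{1/2}\,du\,dv\,ds$. On $bD$ we have $\phi_{uu}=m(m-1)|u|^{m-2}\geq m(m-1)$, and $\phi_{vv}$ and $|\nabla\phi|^2$ are non-negative and bounded. So $\lambda$ is finite, and
\begin{equation}\label{E:meas}
d\lambda\approx|u|^{m-2}\,du\,dv\,ds,\qquad d\sigma\approx du\,dv\,ds
\qquad\text{where }\phi\leq\tfrac12 .
\end{equation}
Implied constants depend only on $m$, $q$ and the parameter $a$ of Section \ref{S:examples}.

For $0<h\leq1$ we define two rectangles in the plane of the first variable:
\begin{equation}\label{E:rect}
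\begin{aligned}
T(h)&=\{|u|\leq h^{\alpha},\ |v|\leq h\}, &\qquad \alpha&=(q-1)/(m-1),\\
R(h)&=\{|x|\leq h^{\beta},\ |y|\leq h\}, &\qquad \beta&=q/m .
\end{aligned}
\end{equation}
The exponents are chosen so that
\begin{equation}\label{E:bounds}
|\phi_u|,\,|\phi_v|\leq q\,h^{q-1}\ \text{ on } T(h),\qquad
\phi\leq 2h^q\ \text{ on } R(h).
\end{equation}
Since $q>m>1$ we have $\alpha>\beta>1$, and in particular $T(h)\subset R(h)$. For the domain \eqref{E:first}, $\alpha=3$ and $\beta=2$. We put $K=6(3q+5)$.

\begin{Prop}\label{P:kernel}
Let $w,z\in bD$ satisfy $w_1\in T(h)$, $z_1\in R(h)$, $|t|\leq h^q$ and $s=Kh^q\leq 1/3$. Then
\[
-\Re\frac{1}{\Delta(w,z)^2}\ \geq\ \frac{1}{2s^2}\, .
\]
\end{Prop}

\begin{proof}
By definition
\[
\Delta(w,z)=\tfrac12(\phi_u-i\phi_v)(w_1-z_1)+|w_2|^2-|w_2||z_2|\,e^{i(t-s)},
\]
with the derivatives taken at $w_1$. By \eqref{E:bounds} and $|w_1-z_1|\leq 3h$, the first term has modulus at most $3qh^q$. Again by \eqref{E:bounds}, the numbers $|w_2|^2$ and $|z_2|^2$ lie in $[1-2h^q,1]$, and hence so does $|w_2||z_2|$. Therefore
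\[
|\Delta(w,z)-(1-e^{-is})|\leq 3qh^q+4h^q+|t|\leq s/6 .
\]
Also $|1-e^{-is}-is|\leq s^2/2\leq s/6$. Thus $\Delta(w,z)=is(1+\zeta)$ with $|\zeta|\leq1/3$, and so $\Delta(w,z)^2=-s^2\omega$ with $|\omega-1|\leq 7/9$. Finally, $|\omega-1|<1$ is equivalent to $\Re(1/\omega)>1/2$.
\end{proof}

\section{The two counter-examples}\label{S:examples}

The function $\rho$ is strictly convex and of class $C^1$, so
\[
2\Re\Delta(w,z)=\nabla\rho(w)\cdot(w-z)>\rho(w)-\rho(z)\geq0
\]
for $w\in bD$ and $z\in\overline D\setminus\{w\}$. If $f$ is bounded and supported in a closed set $\bS\subset bD$, the integral \eqref{E:CL} therefore converges absolutely and is continuous on $\overline D\setminus\bS$.

Up to constant factors, the boundary measures of \cite{LS-2} are
\begin{equation}\label{E:mu}
d\mu_a=\Big(\frac{d\lambda}{d\sigma}\Big)^{a}d\sigma,\qquad\text{where}\quad \gamma:=1-(2-m)a>0 .
\end{equation}
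The condition on $\gamma$ allows every real $a$ for the domain \eqref{E:first}, and $-\infty<a<1/(2-m)$ for the domain \eqref{E:second}. The values $a=0$, $1$ and $1/3$ give $d\sigma$, $d\lambda$ and the Fefferman measure.

\begin{Thm}[Lanzani-Stein]\label{T:main}
Let $D$ be either of the domains \eqref{E:first}, \eqref{E:second}, let $\mu_a$ be as in \eqref{E:mu}, and let $1\leq p\leq\infty$. There is no constant $A_p$ such that
\begin{equation}\label{E:ineq}
\|\Cin(f)\|_{L^p(\bS',\,d\mu_a)}\leq A_p\,\|f\|_{L^p(bD,\,d\mu_a)}
\end{equation}
for all disjoint closed sets $\bS,\bS'\subset bD$ and all bounded $f$ supported in $\bS$.
\end{Thm}

The Cauchy-Leray transform $\Ctr(f)$ of $f\in C^1(bD)$ is the boundary value of the holomorphic function $\Cin(f)$. Its existence on the support of $f$ is the subject of \cite{LS-3}. We need it only off the support, where by the continuity just noted it equals the integral \eqref{E:CL}.

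\begin{Cor}\label{C:smooth}
The inequality \eqref{E:ineq} fails even for $f\in C^1(bD)$. Consequently $\Ctr$ has no bounded extension to $L^p(bD,d\mu_a)$.
\end{Cor}

\section{Proof of Theorem \ref{T:main}}

The proof applies to all $m$ and $q$ that satisfy \eqref{E:mq}. Fix $N>1$. For $\delta>0$ with $K(N\delta)^q\leq1/3$, define the horn and the box by
\begin{align*}
\bS&=\bigcup_{\delta\leq h\leq N\delta}\{w\in bD:\ w_1\in T(h),\ s=Kh^q\},\\
\bS'&=\{z\in bD:\ z_1\in R(\delta),\ |t|\leq\delta^q\}.
\end{align*}
These sets are compact, and they are disjoint because $K>1$. On both of them $\phi\leq2(N\delta)^q\leq\frac12$, so \eqref{E:meas} is available.

Since $R(\delta)\subset R(h)$ and $\delta^q\leq h^q$ for $h\geq\delta$, Proposition \ref{P:kernel} applies to every $w\in\bS$ and $z\in\bS'$. For the cross-section of $\bS$ at $s=Kh^q$ we have
\[
\int_{T(h)}|u|^{m-2}\,du\,dv=\frac{4h^q}{m-1}\approx s .
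\]
Hence, for all $z\in\bS'$,
\begin{equation}\label{E:log}
-\Re\Cin(\chi_{\bS})(z)\ \geq\ \int_{\bS}\frac{d\lambda}{2s^2}\ \approx\
\int_{K\delta^q}^{K(N\delta)^q}\frac{ds}{s}\ =\ q\log N .
\end{equation}

Next we compare the two sets. By \eqref{E:meas} we have $d\mu_a\approx|u|^{\gamma-1}\,du\,dv\,ds$ on them. Since $w_1\in T(N\delta)$ and $0\leq s\leq K(N\delta)^q$ on $\bS$, this gives
\[
0<\mu_a(\bS)\lesssim(N\delta)^{\alpha\gamma+1+q},\qquad
\mu_a(\bS')\approx\delta^{\beta\gamma+1+q}.
\]
As $\alpha\gamma>\beta\gamma$, we can choose $\delta$ so small that $\mu_a(\bS)\leq\mu_a(\bS')$. Then \eqref{E:log} yields
\begin{equation}\label{E:final}
\|\Cin(\chi_{\bS})\|_{L^p(\bS',\,d\mu_a)}\ \gtrsim\ (\log N)\,\|\chi_{\bS}\|_{L^p(bD,\,d\mu_a)},
\qquad 1\leq p\leq\infty .
\end{equation}
Since $N$ is arbitrary, the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{C:smooth}]
The boundary of $\bS$ relative to $bD$ is a $\lambda$-null set. So there is a smooth cut-off function $f$ with $0\leq f\leq\chi_{\bS}$ on $bD$ and $\int f s^{-2}\,d\lambda\geq\frac12\int_{\bS}s^{-2}\,d\lambda$. By Proposition \ref{P:kernel}, $-\Re\Cin(f)\gtrsim\log N$ on $\bS'$, as in \eqref{E:log}. Hence \eqref{E:final} holds with $f$ in place of $\chi_{\bS}$. The second assertion follows because $\Ctr(f)=\Cin(f)$ on $\bS'$.
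\end{proof}

\end{document}
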